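\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\Re}{\mathrm{Re}\,}
\renewcommand{\Im}{\mathrm{Im}\,}
\newcommand{\slin}{s_{lin}}
\newcommand{\sexp}{s_{exp}}

\begin{document}
\title{Traveling fronts and speed selection in a mean field model of opinion dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the mean field limit of a continuous time Hegselmann--Krause model, with opinions initially uniform on a half-line. Holzer and Khatri used the linearization about the uniform state to predict the speed and pattern of the front that forms at the edge. For a family of stretched exponential interaction kernels, we prove that the nonlinear front travels at exactly the predicted speed and that its leading edge oscillates with the predicted frequency. For the classical constant kernel, we show that the linear spreading speed is $1.5088\ldots$, larger than the values reported before, and that the nonlinear solution spreads at least this fast in the sense of exponential decay.
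\end{abstract}

\section{Introduction}
We study the front that forms at the edge of a uniform distribution of opinions in the equation
\be\label{eq:main}
\rho_t+(\rho u)_x=0,\qquad
u(t,x)=\frac{\int\phi(y-x)(y-x)\rho(t,y)\,dy}{\int\phi(y-x)\rho(t,y)\,dy},\qquad
\rho(0,x)=\chi_{(0,\infty)}(x).
\ee
Here $\rho$ is the density of agents with opinion $x$, and the interaction kernel $\phi\geq0$ is even and supported in $[-1,1]$. This is the mean field limit of a continuous time version of the Hegselmann--Krause model, see \cite{hk02,mt14}. The state $\rho=1$ is unstable, and the disturbance created at $x=0$ invades it. Our question is whether the linearization about $\rho=1$ determines the speed of this invasion.

Holzer and Khatri \cite{hk17} proposed that it does. Normalize $\int\phi=1$ and set
\be\label{eq:disp}
\lambda(\nu)=-\nu\int z\phi(z)e^{\nu z}dz,\qquad
\Lambda(\eta)=\sup_{k\in\R}\Re\lambda(\eta+ik),\qquad
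\slin=\min_{\eta>0}\frac{\Lambda(\eta)}{\eta},
\ee
with the minimum attained at $\eta_*$. Their prediction is that the speed $s$ and frequency $\omega$ of the front are given by a pinched double root,
\be\label{eq:PDR}
\lambda(\nu)-s\nu=i\omega,\qquad \lambda'(\nu)=s,
\ee
and that the selected period is $2\pi s/|\omega|$. They compared this with simulations of the agent based model, in which the periods agreed well but the speeds stayed clearly below the prediction. They did not prove the prediction for (\ref{eq:main}). The equation has no comparison principle and its solutions concentrate into clusters behind the front, so it is not evident that the nonlinearity leaves the speed unchanged.

We prove the prediction for the speed for the kernels
\be\label{eq:kernel}
\phi(x)\propto e^{-(1+a|x|)^\gamma}\chi_{[-1,1]}(x),\qquad \tfrac67<\gamma<1,
\ee
with $a$ large. The value $\gamma=1$ would give the exponential kernels of \cite{hk17}. For $0<\delta<1$ define the front position and the displacement by
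\[
X_\delta(t)=\sup\Big\{x:\int_{x-1}^{x+1}|\rho(t',y)-1|\,dy\geq\delta\text{ for some }t'\leq t\Big\},\qquad
U(t,x)=x-\int_{-\infty}^x\rho(t,y)\,dy .
\]

\begin{theorem}\label{thm:main}
Fix $\gamma\in(\frac67,1)$. There are a number $a_0$ and a set $\mathcal N\subset[a_0,\infty)$ of density zero such that every solution of (\ref{eq:main}) with the kernel (\ref{eq:kernel}) has the following properties.
\begin{itemize}
\item[(i)] For every $a\geq a_0$ and every $\delta$,
\[
\int_0^\infty e^{2\eta_*(X_\delta(t)-\slin t)}dt<\infty .
\]
In particular $X_\delta(t)-\slin t\to-\infty$.
\item[(ii)] If also $a\notin\mathcal N$, then the fastest pinched double root (\ref{eq:PDR}) has speed $\slin$. Denote it by $(\nu_*,\omega_{lin})$, where $\Re\nu_*=\eta_*$ and $\Im\nu_*>0$. For all sufficiently small $\delta$ and all large $t$,
\[
X_\delta(t)\geq\slin t-Ct^{15/16}.
\]
Hence $X_\delta(t)/t\to\slin$.
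\item[(iii)] For such $a$ and for $\sigma>\slin$ near $\slin$, let $\nu_\sigma$ be the root of $\lambda'(\nu)=\sigma$ near $\nu_*$, and write $\lambda(\nu_\sigma)-\sigma\nu_\sigma=-\mu_\sigma+i\omega_\sigma$. Except for a set of $\sigma$ that can accumulate only at $\slin$, there is $A_\sigma\neq0$ such that
\[
\sqrt t\,e^{\mu_\sigma t}U(t,\sigma t+z)-\Re\big(A_\sigma e^{i\omega_\sigma t-\nu_\sigma z}\big)\to0\quad\text{in }L^2_{loc}(dz).
\]
Moreover $(\mu_\sigma,\omega_\sigma,\nu_\sigma)\to(0,\omega_{lin},\nu_*)$ as $\sigma\downarrow\slin$.
\end{itemize}
\end{theorem}

The set $\mathcal N$ consists of the values of $a$ at which two linear modes tie. Our second result concerns the classical kernel. For this kernel \cite{hk17} reports a speed of $1.414$ for the fragmentation mode and a spreading speed of about $1.502$.

\begin{theorem}\label{thm:const}
Let $\phi\propto\chi_{[-1,1]}$. Then $\eta_*\tanh\eta_*=1$ and $\slin=\sinh\eta_*=1.5088\ldots$, and no pinched double root attains this speed. For every solution of (\ref{eq:main}) and every $\sigma<\slin$, the quantity $\int_{\sigma t}^\infty|\rho(t,x)-1|\,dx$ does not decay exponentially in $t$.
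\end{theorem}

Several questions are not settled here. The results concern the mean field equation and not a finite number of agents. Theorem~\ref{thm:main} does not cover $\gamma=1$, and Theorem~\ref{thm:const} gives only a lower bound on the nonlinear speed. Part (iii) of Theorem~\ref{thm:main} identifies the pattern in the leading edge, but we prove nothing about the spacing of the clusters in the wake.

In Section~\ref{sec:mf} we derive estimates valid for a general class of kernels and analyze the dispersion relation of (\ref{eq:kernel}). In Section~\ref{sec:TF} we prove Theorem~\ref{thm:main}. For the kernels (\ref{eq:kernel}), growth comes from short range interactions, while spreading comes from weak interactions across the whole range of the kernel. We use this separation to show that the nonlinear region absorbs more of a weighted energy than it returns to the leading edge. Theorem~\ref{thm:const} is proved in Section~\ref{sec:const}.

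We note that the criterion (\ref{eq:PDR}) and the formula for the period go back to Dee and Langer \cite{dl83}; see \cite{ahs25,hs14,vs03} for reviews and precise definitions. They were applied to a related bounded confidence model in \cite{bs15}, and clustering from random data is studied in \cite{gpy17}. Weighted $L^2$ estimates give upper bounds on front speeds for the Swift--Hohenberg and related equations \cite{ce02,esv04}. Our upper bound starts from the same type of estimate, but the nonlinearity in (\ref{eq:main}) has no favorable sign. For parabolic equations, selection has been proved from initial data close to a given spectrally stable front, both for pulled fronts with a constant wake \cite{as22} and for pushed pattern forming fronts \cite{acr26}. We assume no front solution and work with the data in (\ref{eq:main}). We know of no earlier proof of speed selection for (\ref{eq:main}).

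\section{The mean field equation and dispersion relation}\label{sec:mf}
It is convenient to allow any interaction range $R$. We assume that $\phi$ is even, positive and $C^2$ on $[0,R]$, zero for $|x|>R$, and of integral one. Set
\[
f(x)=x\phi(x),\qquad\theta=f(R),\qquad K=f'=K_0-\theta(\delta_R+\delta_{-R}),
\]
where $K_0=f'\chi_{(-R,R)}$ is even and of bounded variation. Derivatives such as $\phi'$ and $K_0'$ are measures. Write $u=J/p$, with $J$ and $p=\phi*\rho$ the numerator and denominator in (\ref{eq:main}), and put $u=0$ where $p=0$. A solution is a nonnegative weak solution that is bounded on bounded time intervals.

\subsection{The dispersion relation}
Let $\xi=\rho-1=-U_x$. Since $|u|\leq R$, we have $\rho=0$ for $x<-Rt$, and an interval of length $l$ has mass at most $l+2Rt$. Integration by parts gives $J=K*U$. Also $U_t=\rho u$ and $p=1+\phi*\xi$. Therefore
\be\label{eq:U}
U_t=K*U+N,\qquad N=u\,(\xi-\phi*\xi).
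\ee
Where $p>0$, the velocity is locally Lipschitz and
\be\label{eq:ux}
-p\,u_x=K*\xi+u\,\phi'*\xi .
\ee
We may replace $\xi$ by $\rho$ in (\ref{eq:ux}). The atoms then contribute $-\theta(1\mp u/R)\rho(x\pm R)\leq0$, so that
\be\label{eq:osl}
-u_x\leq\sup_{|z|<R}\frac{f'(z)+|u|\,|\phi'(z)|}{\phi(z)}\leq C .
\ee
This bound also gives existence. If $p$ is replaced by $p+1/n$, the velocity is Lipschitz and (\ref{eq:osl}) persists, so $\rho\leq e^{Ct}$ uniformly in $n$. Along a subsequence $\rho$ converges weakly while $J$ and $p$ converge locally uniformly, and the limit is a solution. We do not use uniqueness.

Near any point where $p=0$, the density vanishes in a neighborhood in $(t,x)$. Hence the chain rule for transport equations gives
\be\label{eq:plus}
\partial_t\xi_++\partial_x(u\xi_+)=-\chi_{\{\rho>1\}}u_x
\ee
on the whole line. Since $|\xi|=2\xi_+-\xi$, for a Lipschitz weight $w\geq0$ we obtain
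\be\label{eq:L1}
\frac{d}{dt}\int w|\xi|\leq\int|w'|\rho|u|+2\int w\,\chi_{\{\rho>1\}}(-u_x).
\ee

For $\nu=\eta+ik$ with $\eta>0$, write
\[
\hat g(\nu)=\int e^{\nu x}g\,dx,\qquad\|g\|_\eta=\int e^{\eta x}|g|\,dx,\qquad m_\eta(t)=\sup_k|\hat U(t,\eta+ik)| .
\]
These quantities are finite for $\xi$ and $U$ by Lemma~\ref{lem:basic} below. The transform of $K$ is the dispersion relation (\ref{eq:disp}), and
\be\label{eq:mode}
\hat U_t=\lambda(\nu)\hat U+\hat N,\qquad\hat U(0,\nu)=-\nu^{-2},\qquad|\hat U|\leq\|\xi\|_\eta/|\nu| .
\ee
The function $\Lambda$ is convex by the three lines theorem. On vertical strips $\lambda(\nu)+2\theta\cosh\nu R\to0$ as $|k|\to\infty$, so $\Lambda(\eta)\geq2\theta\cosh\eta R$.

\subsection{Growth in weighted norms}
Constants in this subsection depend on $\phi$. Define
\[
E(x)=\int_{x-R}^{x+R}|\xi|,\qquad E^\sharp(x)=E(x)+|\xi(x)|+|\xi(x+R)|+|\xi(x-R)|,\qquad Q_\eta=\|EE^\sharp\|_\eta .
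\]

\begin{lemma}\label{lem:basic}
For $\eta>r>0$ and $0<h\leq1$,
\begin{gather}
\|\xi(t)\|_\eta\leq\eta^{-1}\exp\big(C(1+\eta)e^{\eta R}t\big),\label{eq:crude}\\
\|N\|_\eta\leq CQ_\eta\leq C_\eta\|\xi\|_{\eta/2}^2,\qquad\|N\|_\eta\leq C\eta^{-1}e^{\eta R}\|\xi\|^2_{\eta/2}\ \text{ if }\eta\geq1,\label{eq:N}\\
\frac{d}{dt}\|\xi_+\|_\eta\leq2\theta\cosh(\eta R)\|\xi_+\|_\eta+C_\eta\big(\|U\|_\eta+Q_\eta\big),\qquad\|\xi\|_\eta\leq2\|\xi_+\|_\eta+\eta\|U\|_\eta,\label{eq:high}\\
\|U\|_\eta\leq C_{\eta,r}\big(h\|\xi\|_\eta+h^{-1}(m_{\eta-r}+m_{\eta+r})\big).\label{eq:interp}
\end{gather}
\end{lemma}

\begin{proof}
Where $E$ is small we have $p\geq\frac12$, and we use (\ref{eq:ux}). Elsewhere we use $|u|\leq R$ and (\ref{eq:osl}). This gives
\[
|u|\leq CE,\qquad -u_x\leq CE^\sharp,\qquad -u_x\leq(K*\xi)_++CEE^\sharp .
\]
For (\ref{eq:crude}), apply (\ref{eq:L1}) and Gronwall's inequality with $w=\min(e^{\eta x},e^{\eta n+n-x})$, and let $n\to\infty$. Since $U_t=\rho u$, it follows that $U(t,x)=\int_x^\infty\xi$.

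The bounds (\ref{eq:N}) follow from $|N|\leq CE(|\xi|+E)$ together with
\[
e^{\eta x/2}E\leq e^{\eta R/2}\|\xi\|_{\eta/2},\qquad\|E\|_{\eta/2}\leq2\eta^{-1}e^{\eta R/2}\|\xi\|_{\eta/2}.
\]
For (\ref{eq:high}), integrate (\ref{eq:plus}) against $e^{\eta x}$ and use
\[
K*\xi\leq|K_0'*U|+\theta\xi_-(x+R)+\theta\xi_-(x-R),\qquad\|\xi_-\|_\eta=\|\xi_+\|_\eta-\eta\hat U(\eta).
\]
For (\ref{eq:interp}), mollify $U$ at scale $h$. The error is at most $Ch\|\xi\|_\eta$. By Fourier inversion the mollified function is bounded by $Ch^{-1}m_{\eta\pm r}e^{-(\eta\pm r)x}$, for both signs.
\end{proof}

Let $\Gamma(\eta)=\limsup_{t\to\infty}t^{-1}\log\|\xi(t)\|_\eta$. This function is finite, convex and at least $-R\eta$. Splitting the integral at $x=\sigma t$ gives, for $\eta<\eta'$,
\be\label{eq:split}
\|\xi\|_\eta\leq C_\eta(1+t)e^{\eta\sigma t}+e^{(\eta-\eta')\sigma t}\|\xi\|_{\eta'} .
\ee
Taking $\sigma=\Gamma(\eta')/\eta'$ shows that $\Gamma(\eta)/\eta$ is nondecreasing. We denote its limit as $\eta\downarrow0$ by $\sexp$. The next two lemmas compare linear growth with the growth of the quadratic terms, a comparison that also underlies the resonance criteria of \cite{fhs17}.

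\begin{lemma}\label{lem:Gamma}
If $\sexp\leq\slin$, then $\Gamma\leq\Lambda$, and $\Gamma(\eta)\leq\slin\eta$ for $\eta\leq\eta_*$. If $\sexp<\slin$, the last inequality is strict for $\eta<\eta_*$.
\end{lemma}

\begin{proof}
Let $M(\eta)=\max(\Lambda(\eta),2\Gamma(\eta/2))$, a continuous function. By (\ref{eq:mode}) and (\ref{eq:N}), $m_\eta$ has exponential growth rate at most $M(\eta)$. Optimize $h$ in (\ref{eq:interp}) and let $r\to0$. This shows that $\|U\|_\eta$ has growth rate at most $\max(M,(M+\Gamma)/2)$. By (\ref{eq:high}) the same bound holds for $\Gamma$, so $\Gamma\leq M$.

If $\Gamma(\eta)\leq2\Gamma(\eta/2)$, then convexity and $\Gamma(0+)=0$ force $\Gamma$ to be linear on $[0,\eta]$. Thus $\Gamma(\eta)\leq\max(\Lambda(\eta),\sexp\eta)=\Lambda(\eta)$. The remaining claims follow from $\Gamma(\eta_*)\leq\slin\eta_*$ and convexity.
\end{proof}

On the open set $\Omega=\{\nu:\eta>0,\ \Re\lambda(\nu)>2\Gamma(\eta/2)\}$, equations (\ref{eq:mode}) and (\ref{eq:N}) define the holomorphic function
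\be\label{eq:A}
A(\nu)=\lim_{t\to\infty}e^{-\lambda(\nu)t}\hat U(t,\nu)=-\nu^{-2}+\int_0^\infty e^{-\lambda(\nu)t}\hat N(t,\nu)\,dt .
\ee
This is the amplitude with which the nonlinear solution excites the mode $\nu$.

\begin{lemma}\label{lem:A}
Let $\cos kR<0$. Then $\eta+ik\in\Omega$ for all large $\eta$, and $A$ does not vanish identically on the component of $\Omega$ containing these points.
\end{lemma}

\begin{proof}
Since $K_0$ is bounded, $\Re\lambda(\eta+ik)\geq ce^{\eta R}$ for large $\eta$. By (\ref{eq:crude}) and (\ref{eq:N}),
\[
\|N(t)\|_\eta\leq C\eta^{-3}e^{\eta R}\exp(C\eta e^{\eta R/2}t),\qquad2\Gamma(\eta/2)\leq C\eta e^{\eta R/2}.
\]
So the integral in (\ref{eq:A}) is $O(\eta^{-3})$, and $\nu^2A(\nu)\to-1$.
\end{proof}

\subsection{Stretched exponential kernels}\label{sec:se}
We rescale (\ref{eq:kernel}) so that $R=a$ and $\phi\propto e^{-(1+|x|)^\gamma}$ on $[-R,R]$. Here and in Section~\ref{sec:upper}, constants $c$ and $C$ depend only on $\gamma$, the range $R$ is large, and limits refer to $R\to\infty$. Let $\lambda_0(k)$ be the value at $\nu=ik$ of the dispersion relation of the untruncated kernel. It is real and even, and it vanishes at $0$ and at infinity.

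\begin{lemma}\label{lem:core}
On $k>0$ the function $\lambda_0$ has a single critical point $k_0$. It is a nondegenerate maximum, with value $\Lambda_0>0$.
\end{lemma}

\begin{proof}
The function $e^{1-(1+x)^\gamma}$ is the Laplace transform of a tempered stable density $\varrho(\mu)$, whose L\'evy density is proportional to $\mu^{-1-\gamma}e^{-\mu}$. This law is self-decomposable, and every self-decomposable law is unimodal \cite{wo71,ya78}. Writing $\phi$ as a mixture of the kernels $e^{-\mu|x|}$ gives
\[
\lambda_0(e^v)=c\int\mathrm{sech}^2(v-w)\,\varrho(e^w)\,dw .
\]
The measure $d\varrho(e^w)$ is nonnegative to the left of some $w_0$ and nonpositive to the right. At a zero of the first derivative in $v$, the second derivative equals
\[
2c\int\mathrm{sech}^2(v-w)\big[\tanh(v-w_0)-\tanh(v-w)\big]\,d\varrho(e^w)<0 .
\]
Thus every critical point is a strict maximum, and there is only one.
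\end{proof}

\begin{lemma}\label{lem:disp}
Let $\varepsilon=\theta e^{\eta_*R}$ and $g(k)=\Lambda(\eta_*)-\Re\lambda(\eta_*+ik)\geq0$.
\begin{itemize}
\item[(a)] We have $\eta_*R^{1-\gamma}\to1$, $\Lambda(\eta_*)\to\Lambda_0$ and $\varepsilon R^\gamma\to\Lambda_0$. The measure $e^{\eta_*z}|K|$ has mass at most $C(\varepsilon+e^{-cD^\gamma})$ in $|z|\geq D$, for every $D\geq0$.
\item[(b)] If $Z\in L^2$ is supported in $[Y,\infty)$, then
\be\label{eq:hardy}
\int e^{-2(x-Y)/R}Z^2dx\leq\frac C\varepsilon\,G(Z),\qquad G(Z):=\frac1{2\pi}\int g(k)|\hat Z(ik)|^2dk .
\ee
\item[(c)] The function $g$ has a zero $k_*>0$. For $R$ outside a set $\mathcal N$ of density zero there is only one.
\item[(d)] At any such zero, $\cos k_*R<0$ and $\Re\lambda''(\eta+ik_*)\geq\frac12R^2\theta e^{\eta R}$ for all $\eta\geq\eta_*$.
\end{itemize}
\end{lemma}

\begin{proof}
We first expand $\lambda$ for all $\eta$ in the window where $\varepsilon:=\theta e^{\eta R}$ lies in $[R^{-1},R^{-\gamma/2}]$. There $\eta=R^{\gamma-1}+O(R^{-1}\log R)$. The function $\eta z-(1+z)^\gamma$ is convex, and we find
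\be\label{eq:env}
\phi(z)e^{\eta z}\leq Ce^{-cz^\gamma}\ \text{ on }[0,R/2],\qquad\phi(z)e^{\eta z}\leq C\frac\varepsilon Re^{-c\eta(R-z)}\ \text{ on }[R/4,R].
\ee
Let $\zeta$ be a smooth cutoff at scale $R$, equal to $1$ for $z\leq R/4$ and to $0$ for $z\geq R/2$. Put $b=(1-\zeta)f'e^{\eta z}$ on $[0,R]$. Each derivative of $\phi$ gains a factor $O(\eta)$ on $[R/4,R]$, so $|b^{(j)}(z)|\leq C_j\varepsilon\eta^{j+1}e^{-c\eta(R-z)}$. We have
\[
\lambda(\eta+ik)=\alpha(k)-\varepsilon e^{ikR}\beta(k),\quad\alpha(k)=\int\zeta e^{(\eta+ik)z}K(dz),\quad\beta(k)=1-\frac1\varepsilon\int_0^Rb\,e^{ik(z-R)}dz .
\]
By dominated convergence, $\alpha\to\lambda_0$ in $C^2(\R)$, and $\partial_\eta\alpha$ and $\partial_\eta\partial_k\alpha$ are bounded. Also $|\beta|\leq C$. On $k\geq k_0/2$, repeated integration by parts gives
\[
\beta=1+\frac{i\,b(R)}{\varepsilon k}+O(\eta^2),\qquad\text{hence}\qquad|\beta|=1+O(\eta^2),\quad\arg\beta=O(\eta),
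\]
all in $C^2$. Thus $\Re\lambda\to\lambda_0$ uniformly, and near $k_0$
\be\label{eq:osc}
\Re\lambda=\mathcal E(k)-\varepsilon|\beta|(1+\cos\Phi),\qquad\mathcal E=\Re\alpha+\varepsilon|\beta|,\qquad\Phi=Rk+\arg\beta .
\ee
The envelope $\mathcal E$ tends to $\lambda_0$ in $C^2$ near $k_0$. Call $k$ aligned if $\cos\Phi=-1$. Aligned points are $(2\pi+o(1))/R$ apart, so $\Lambda(\eta)=\max\mathcal E-O(R^{-2})$.

(a) Across the window, $\max\Re\alpha$ varies by $O(R^{-1}\log R)=o(R^{-\gamma})$. Write $\varepsilon=\tau R^{-\gamma}$, and let $\bar\eta$ be the value of $\eta$ at $\tau=1$. Then
\[
\bar\eta\,\frac{\Lambda(\eta)}\eta=\text{const}+R^{-\gamma}\big[(1+o(1))\tau-(\Lambda_0+o(1))\log\tau+o(1)\big].
\]
The minimum over the window is therefore interior, with $\tau\to\Lambda_0$. It is the global minimum, because the sublevel sets of $\Lambda(\eta)/\eta$ are intervals. The bound on the mass follows from (\ref{eq:env}). From now on $\eta=\eta_*$ unless stated otherwise.

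(b) Away from $\pm k_0$ we have $g\geq c$. Near $k_0$, (\ref{eq:osc}) gives $g\geq\varepsilon/4$ where $\cos\Phi\geq-\frac12$. On each interval where $\cos\Phi\leq-\frac12$, it gives $g''\geq\varepsilon R^2/4$. Since $g\geq0$, on such an interval $g\geq\varepsilon R^2(k-k')^2/8$, where $k'$ is the minimum point. Hence the average of $\log_+(\varepsilon/g)$ over any interval of length $1/R$ is at most $C$. If $P$ is the Poisson kernel at height $1/R$, then $P*\log g\geq\log\varepsilon-C$.

We now use Szeg\H{o}'s argument. Take $Y=0$, so that $F(k)=\hat Z(ik)$ lies in the Hardy space of the upper half plane. Then $\log|F(k+i/R)|\leq P*\log|F|$, see \cite{ga81}. By Jensen's inequality,
\[
|F(k+i/R)|^2\leq e^{-P*\log g}\,P*(g|F|^2)\leq\frac C\varepsilon\,P*(g|F|^2).
\]
Integrating in $k$ gives (\ref{eq:hardy}).

(c) The supremum defining $\Lambda$ is attained near $k_0$. By (\ref{eq:osc}), any maximizer has $1+\cos\Phi=O(R^{-2}/\varepsilon)=o(1)$, so it lies within $o(1/R)$ of an aligned point. Let $k_R$ be the positive maximizer of $\Re\alpha$. The maximum of $\mathcal E$ is at $k_R+O(\varepsilon\eta^2)=k_R+o(1/R)$.

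Fix $\tau_0>0$ and suppose that $\mathrm{dist}(Rk_R,2\pi\mathbb Z)\geq\tau_0$. Then one aligned point $k_1$ is within $(\pi-\tau_0+o(1))/R$ of $k_R$, and all the others are at least $(\pi+\tau_0-o(1))/R$ away. A maximizer $k$ of $\Re\lambda$ satisfies $\mathcal E(k)\geq\mathcal E(k_1)$. Since $\mathcal E''=\lambda_0''(k_0)+o(1)$ there, $k$ must lie next to $k_1$. It is unique because $g''>0$ near $k_1$.

It remains to see how often the condition on $Rk_R$ fails. Let $|R-R'|\leq2\pi/k_0$. From $\eta_*R=\log(\varepsilon/\theta)$ and (a), the corresponding values of $\eta_*$ differ by $o(1/R)$. At fixed $\eta$, the dependence of $\alpha'$ on $R$ is smaller than any power of $1/R$. Hence $k_{R'}-k_R=o(1/R)$, and
\[
R'k_{R'}-Rk_R=(R'-R)k_0+o(1).
\]
The condition therefore fails only within a set of upper density at most $\tau_0/\pi$, and $\tau_0$ is arbitrary.

(d) We have just seen that $\cos k_*R\to-1$. In $\lambda''(\eta+ik_*)=\int z^2e^{(\eta+ik_*)z}K(dz)$, the atom at $R$ has real part $(1+o(1))R^2\theta e^{\eta R}$. The part $\zeta K$ contributes $O(e^{(\eta-\eta_*)R/2})$. One integration by parts, using $|\eta+ik_*|\geq c$, shows that the rest is $O(\eta_*R^2\theta e^{\eta R})$. Both errors are negligible, since $\varepsilon R^2\to\infty$ and $\eta_*\to0$.
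\end{proof}

Suppose that $R\notin\mathcal N$, and let $\nu_*=\eta_*+ik_*$. By (c), (d) and the implicit function theorem, for $\eta$ near $\eta_*$ the maximum of $\Re\lambda(\eta+ik)$ is attained only at $\pm k(\eta)$, and $k(\eta)$ is smooth. Moreover
\be\label{eq:smooth}
\Lambda'(\eta)=\lambda'(\eta+ik(\eta)),\qquad\Lambda''(\eta)=|\lambda''|^2/\Re\lambda''>0,\qquad\Lambda'(\eta_*)=\slin .
\ee
So $\nu_*$ solves (\ref{eq:PDR}) with $s=\slin$. For $\Re\mu>0$, no root of $\lambda(\nu)-\slin\nu=\mu$ lies on the line $\Re\nu=\eta_*$. The two roots that leave $\nu_*$ do so on opposite sides of this line, so the double root is pinched. For $s>\slin$ the line is free of roots for all $\Re\mu\geq0$, so no pinched double root is faster. This proves the first claim in Theorem~\ref{thm:main}(ii). In the original units, $\slin=(\Lambda_0+o(1))a^{-\gamma}$.

\section{Traveling fronts and pattern selection}\label{sec:TF}
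We now prove the nonlinear statements in Theorem~\ref{thm:main}. Throughout, $s=\slin$ and $\kappa=\frac34\eta_*$.

\subsection{Speed selection: the upper bound}\label{sec:upper}
In this subsection we write $\eta=\eta_*$ and $\Lambda=s\eta$. By Lemma~\ref{lem:disp}, $\Lambda\asymp1$, $\eta^{-1}\asymp s\asymp R^{1-\gamma}$ and $\varepsilon\asymp R^{-\gamma}$.

We begin with an estimate that holds at all amplitudes. Let
\[
\Pi(z)=e^{-\kappa|z|-|z|^\gamma/5},\qquad B=\Pi*|\xi| .
\]
On $|z|\leq R$ we have $\kappa|z|\leq(\frac34+o(1))|z|^\gamma$. Hence $C\Pi$ dominates $\phi$, $f$ and the densities of $K$, $K_0'$ and $\phi'$, and $C\Pi(R)$ dominates their atoms. In particular $|J|+|\phi*\xi|\leq CB$. Call a positive weight $w$ admissible if
\[
|w'|\leq w,\qquad w(x+z)\leq w(x)\,e^{\kappa|z|+|z|^\gamma/10}.
\]
For such weights, $wB\leq\int w|\xi|$ pointwise and $\int wB\leq C\int w|\xi|$.

\begin{lemma}\label{lem:growth}
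If $w$ is admissible, then $\frac d{dt}\int w|\xi|\leq C\int w|\xi|$. If $w=e^{-\kappa|x-y|}$, then $\frac d{dt}\int w\rho\leq C\kappa\int w\rho$.
\end{lemma}

\begin{proof}
Let $I$ be a unit interval. On $I$ we have $p\geq c\int_I\rho$, so $\int_I\rho/p\leq C$. This observation is due to Karper, Mellet and Trivisa \cite{kmt}. Convolutions of nonnegative functions with $\Pi$ vary by a bounded factor on $I$. Therefore
\[
\int_I\rho|u|\leq C\sup_I|J|\leq C\min(B,\Pi*\rho),
\]
which gives the second claim.

If $B$ is below a small constant on $I$, then $p\geq\frac12$, and (\ref{eq:ux}) gives $\int_I|u_x|\leq CB$. Otherwise we use (\ref{eq:osl}). Here it reads $-u_x\leq1+|u|$, because $f'\leq\phi$ and $|\phi'|\leq\phi$ inside the support. Then
\[
\int_I\chi_{\{\rho>1\}}(-u_x)\leq\int_I\rho(1+|u|)\leq1+CB\leq CB .
\]
Summing over $I$ in (\ref{eq:L1}) gives the first claim.
\end{proof}

Next we introduce a marker for the front. Let
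\[
\delta_s=\frac1{s\log s},\qquad\mathcal I(t,y)=\int_y^\infty e^{\kappa(x-y)}|\xi(t,x)|\,dx .
\]
Set $y_0=0$ and
\[
y_n=\min\{y\geq y_{n-1}+s/2:\ \mathcal I(n,y)\leq\delta_s\}.
\]
We call $n$ \emph{forced} if $y_n>y_{n-1}+s/2$. In that case $\mathcal I(n,y_n)=\delta_s$.

\begin{lemma}\label{lem:env}
For all $n\geq0$ we have $y_{n+1}-y_n\leq Cs$. For $n\leq t\leq n+5$,
\begin{align}
&\int e^{\kappa(x-y_n)}|\xi|\leq Cs,&&|U|\leq Cs\,e^{-\kappa(x-y_n)}\ \text{ for all }x,\label{eq:wake}\\
&\int_{y_n+s/8}^\infty e^{\kappa(x-y_n)}(|\xi|+B)\leq C\delta_s,&&B+|U|+|u|\leq C\delta_se^{-\kappa(x-y_n)}\ \text{ for }x\geq y_n+\tfrac s8 .\label{eq:ahead}
\end{align}
\end{lemma}

\begin{proof}
We show by induction that $M_n=\int e^{-\kappa|x-y_n|}\rho(n,x)\,dx\leq C_1s$, with $C_1$ fixed below. Note that $M_0=1/\kappa$. Given the bound for $n$,
\[
\int e^{\kappa(x-y_n)}|\xi(n)|\leq M_n+\kappa^{-1}+\delta_s\leq(C_1+C)s\leq s^2 .
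\]
Lemma~\ref{lem:growth} and $|U(x)|\leq\int_x^\infty|\xi|$ then give (\ref{eq:wake}).

Let $w=e^{\kappa(x-y_n)}w_0$, where $w_0=s^{-4}$ for $x\leq y_n$, $w_0=1$ for $x\geq y_n+s/8$, and $\log w_0$ is linear in between. This weight is admissible, since $4\log s\cdot\min(1,8|z|/s)\leq|z|^\gamma/10$ for large $s$. Also $\int w|\xi(n)|\leq\delta_s+s^{-2}\leq2\delta_s$. Lemma~\ref{lem:growth} gives (\ref{eq:ahead}) with a constant independent of $C_1$. The bound on $y_{n+1}-y_n$ follows, because $\mathcal I(t,y+l)\leq e^{-\kappa l}\mathcal I(t,y)$.

Finally, for $x\leq y_n+s/8$ we have $|x-y_{n+1}|\geq|x-y_n|+s/4$. We use the second part of Lemma~\ref{lem:growth} on this region and (\ref{eq:ahead}) on the rest, and obtain
\[
M_{n+1}\leq e^{C\kappa-\kappa s/4}M_n+Cs .
\]
Since $\kappa s=\frac34\Lambda\geq c$ and $\kappa\to0$, a suitable $C_1$ closes the induction.
\end{proof}

We now cut off the solution behind the marker. For $t\geq4$, let $Y(t)$ be the piecewise linear function with $Y(n)=y_{n-3}$, so that $\dot Y\geq s/2$. Put
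\[
r=\eta(x-Y(t)),\qquad H(r)=(1-e^{-r/3})_+,\qquad S=\sqrt{HH'},
\]
\[
W=e^{\eta x-\Lambda t}U,\qquad Z=HW,\qquad q(t)=e^{2\eta(Y(t)-st)},\qquad q_n=e^{2\eta(y_n-sn)}.
\]
Here $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ are the norm and inner product of $L^2(\R)$. For $t\in[n,n+1]$, Lemma~\ref{lem:env} applied with index $n-4$ gives
\be\label{eq:Wenv}
|W|\leq Cs\sqrt q\,e^{r/4}\ \text{ for all }x,\qquad|W|\leq C\delta_s\sqrt q\,e^{r/4}\ \text{ for }x\geq Y-s/4 .
\ee
The next lemma bounds the energy that the nonlinearity and the wake can feed into the leading edge.

\begin{lemma}\label{lem:energy}
For almost every $t\geq4$,
\[
\frac12\frac d{dt}\|Z\|^2+\frac\Lambda4\|SW\|^2\leq o(1)\,\frac{\delta_s^2}s\,q(t),
\]
where $o(1)\to0$ as $R\to\infty$, uniformly in $t$.
\end{lemma}

\begin{proof}
Let $K_\eta=e^{\eta z}K$. By (\ref{eq:U}) and Plancherel's theorem,
\[
\frac12\frac d{dt}\|Z\|^2=-G(Z)-\eta\dot Y\|SW\|^2+\big\langle Z,\,H\,K_\eta*W-K_\eta*(HW)\big\rangle+\int H^2We^{\eta x-\Lambda t}N ,
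\]
and $\eta\dot Y\geq\Lambda/2$. By (\ref{eq:U}) and (\ref{eq:ahead}), the last term is at most
\[
C\delta_s^2q\int_Y^\infty e^{r/2}(|\xi|+B)\,dx\leq C\delta_s^3q .
\]
To treat the commutator, let $D=s^{1/4}$ and write $K_\eta=K^{near}+K^{far}$, where $K^{near}$ is the restriction to $|z|\leq D$. By Lemma~\ref{lem:disp}(a), these measures have total variation at most $C$ and $C\varepsilon$, respectively.

The near part of the commutator is
\[
\iint H(r)\big(H(r)-H(r-\eta z)\big)W(x)W(x-z)\,K^{near}(dz)\,dx .
\]
Let $d=\eta D\asymp s^{-3/4}$. For $r\geq2d$, the factor involving $H$ is at most $Cd\,S(r)S(r-\eta z)$ in absolute value, and this region contributes at most $Cd\|SW\|^2$. For $0<r<2d$, the factor is at most $Cd^2$. By (\ref{eq:Wenv}) this region contributes at most $Cd^2D\delta_s^2q\leq Cs^{-5/4}\delta_s^2q$.

The far part is $\langle Z,\mathcal C\rangle$, where
\[
\mathcal C=K^{far}*\big((1-H)W\big)-(1-H)\,K^{far}*W .
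\]
We have $\int e^{-\eta z/4}|K^{far}|(dz)=\int_{|z|>D}e^{\kappa z}|K|(dz)\leq Ce^{-cD^\gamma}\leq\varepsilon$. Also $(1-H)e^{r/4}=\min(e^{r/4},e^{-r/12})$ and $\eta R\to\infty$. Hence (\ref{eq:Wenv}) gives
\[
\|e^{(x-Y)/R}\mathcal C\|\leq C\varepsilon s\sqrt q\,\big\|e^{(x-Y)/R}(1-H)e^{r/4}\big\|\leq C\varepsilon s^{3/2}\sqrt q .
\]
Since $Z$ is supported in $[Y,\infty)$, (\ref{eq:hardy}) applies, and
\[
|\langle Z,\mathcal C\rangle|\leq C\sqrt{G(Z)/\varepsilon}\;\varepsilon s^{3/2}\sqrt q\leq G(Z)+C\varepsilon s^3q .
\]
The errors add up to $C(\delta_s^3+s^{-5/4}\delta_s^2+\varepsilon s^3)q$. Relative to $\delta_s^2q/s$, they are of size $1/\log s$, $s^{-1/4}$ and $\varepsilon s^6\log^2s$. The last tends to zero because $\gamma>6(1-\gamma)$.
\end{proof}

Conversely, each forced step uses up a definite amount of energy.

\begin{lemma}\label{lem:pay}
There is an integer $m$, depending only on $\gamma$, such that every forced $n\geq m+4$ satisfies
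\[
\delta_s^2q_n\leq Cs\int_{n-m}^n\|SW\|^2dt .
\]
\end{lemma}

\begin{proof}
Let $w=\chi e^{\kappa(x-y_n)}$, where $\chi$ rises linearly from $0$ at $y_n-s/2$ to $1$ at $y_n$. Then
\[
\int w|\xi(n)|\geq\delta_s,\qquad\int w|\xi(n-m)|\leq e^{-\kappa ms/2}\delta_s\leq\delta_s/4,
\]
where the last inequality fixes $m$. For $n-m\leq t<n$, the support of $w$ lies in the region of (\ref{eq:ahead}) with index $\lfloor t\rfloor-1$. There $p\geq\frac12$, so $\partial_t|\xi|+\partial_x(u|\xi|)\leq|u_x|$, and by (\ref{eq:ux})
\[
|u_x|\leq2|K_0'*U|+2\theta\big(|\xi(x+R)|+|\xi(x-R)|\big)+C\delta_s\,|\phi'|*|\xi| .
\]
We integrate against $w$. By (\ref{eq:ahead}), the transport term and the absolutely continuous part of $\phi'$ contribute $O(\delta_s^2)$. By (\ref{eq:wake}), all atoms acting on $\xi$ contribute $O(s\theta e^{\kappa R})$.

In $K_0'*U$, the values of $U$ on $x<y_n-s$ enter only through $|z|\geq s/2$. They contribute $O(s^2e^{-cs^\gamma})$, because $\|U\|_\kappa\leq\kappa^{-1}\|\xi\|_\kappa$. All of these terms are $o(\delta_s)$. Therefore
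\[
\frac{\delta_s}2\leq C\int_{n-m}^n\int_{y_n-s}^\infty e^{\kappa(x-y_n)}|U|\,dx\,dt .
\]
For these times $y_n-Cs\leq Y(t)\leq y_n-3s/2$. So $S^2\geq ce^{-\eta(x-y_n)/3}$ on the region of integration. Since $2\kappa-2\eta+\eta/3=-\eta/6$, the Cauchy--Schwarz inequality bounds the square of the inner integral by $Csq_n^{-1}\|SW\|^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
If $n$ is not forced, then $q_n=e^{-\Lambda}q_{n-1}$. Also $q(t)\leq q_n$ on $[n,n+1]$. Let $C_R$ denote constants that may depend on $R$ but not on $n_1$. Lemmas~\ref{lem:pay} and \ref{lem:energy} give
\[
\sum_{n\leq n_1}q_n\leq C_R+C\!\!\sum_{\substack{m+4\leq n\leq n_1\\n\text{ forced}}}\!\!q_n\leq C_R+\frac{Cs}{\delta_s^2}\int_4^{n_1}\|SW\|^2dt\leq C_R+o(1)\sum_{n\leq n_1}q_n .
\]
For large $R$ the last term can be absorbed, so $\sum q_n<\infty$. By (\ref{eq:wake}), $X_\delta(t)\leq y_{\lfloor t\rfloor}+C_{R,\delta}$, and the integral in (i) is finite. Since $X_\delta$ is nondecreasing, $X_\delta(t)-st\to-\infty$.
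\end{proof}

\subsection{Speed selection: the lower bound}
We now fix a large $R\notin\mathcal N$ and allow constants to depend on it. The letter $\eta$ again denotes a general weight. By (\ref{eq:wake}) and the boundedness of $q_n$, we have $\|\xi\|_\kappa\leq Ce^{s\kappa t}$. Thus $\sexp\leq s$, and Lemma~\ref{lem:Gamma} applies. By (\ref{eq:split}), (\ref{eq:N}) and (\ref{eq:mode}), locally uniformly in $\eta>0$,
\be\label{eq:poly}
\begin{gathered}
\|\xi\|_\eta\leq C(1+t)e^{s\eta t}\quad(\eta\leq\kappa),\\
\|N\|_\eta\leq C(1+t)^2e^{s\eta t},\qquad m_\eta\leq C(1+t)^3e^{\Lambda(\eta)t}\quad(\eta\leq2\kappa).
\end{gathered}
\ee

We first check that the modes near $\nu_*$ are excited. Integrating Lemma~\ref{lem:disp}(d) twice gives
\[
\Re\lambda(\eta+ik_*)\geq s\eta+\frac\varepsilon2\Big(e^{(\eta-\eta_*)R}-1-(\eta-\eta_*)R\Big),\qquad\eta\geq\eta_* .
\]
For $\eta_*<\eta\leq2\eta_*$, this exceeds $s\eta\geq2\Gamma(\eta/2)$. For $\eta\geq2\eta_*$, it exceeds $\frac\varepsilon4e^{(\eta-\eta_*)R}$. In that range Lemmas~\ref{lem:Gamma} and \ref{lem:disp}(a) give $2\Gamma(\eta/2)\leq C_0e^{(\eta/2-\eta_*)R}$ with $C_0$ independent of $R$, and this is smaller because $\varepsilon e^{\eta_*R}\to\infty$. So the half-line $\{\eta+ik_*:\eta>\eta_*\}$ lies in $\Omega$.

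Let $w(\nu)=\lambda(\nu)-s\nu-i\omega_{lin}$, which has a double zero at $\nu_*$. The preimage of a small half disk $\{\Re w>0,\ |w|<w_0\}$ has a component $\Sigma\subset\{\Re\nu>\eta_*\}$ with vertex $\nu_*$, which $w$ maps conformally onto the half disk. It lies in $\Omega$ and meets the half-line. By Lemma~\ref{lem:A}, $A\not\equiv0$ on $\Sigma$.

\begin{lemma}\label{lem:lower}
Let $\eta_1=\eta_*/2$ and $b(t)=e^{-s\eta_1t}\|\xi(t)\|_{\eta_1}$. Then $b(t)\geq e^{-Ct^{3/4}}$ for all large $t$.
\end{lemma}

\begin{proof}
By (\ref{eq:A}) and (\ref{eq:poly}), on $\Sigma$ we have
\be\label{eq:Aerr}
|A|\leq C(\Re w)^{-3},\qquad|e^{-\lambda t}\hat U-A|\leq C(\Re w)^{-3}e^{-t\,\Re w/2}.
\ee
On the disk $|w-w_0/2|<w_0/2$ we have $|w|^2<w_0\Re w$. So $w^6A$ is a bounded holomorphic function there, and it is nonzero at some point $w_1$. For small $v>0$, the disk $|w-v|\leq v/2$ has harmonic measure at least $cv$ from $w_1$, as one sees by comparison with the Green's function with pole at $v$. By the two constants theorem, this small disk contains a point where $|A|\geq e^{-C/v}$.

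Take $v=C_1t^{-1/2}$ with $C_1$ large, so that the error in (\ref{eq:Aerr}) is at most $|A|/2$ at this point. Write $\Re\nu=\eta_*+r$ there. Then $r\leq C\sqrt v$. Also $r\geq c\sqrt v$, because $\Re w\leq\Lambda(\eta_*+r)-s(\eta_*+r)\leq Cr^2$ by (\ref{eq:smooth}). Thus $r\asymp t^{-1/4}$.

The function $F(\eta)=\log m_\eta(t)-s\eta t$ is convex by the three lines theorem. We have just shown that $F(\eta_*+r)\geq-C\sqrt t$. By (\ref{eq:poly}) and (\ref{eq:smooth}), $F(\eta_*+2r)\leq C\sqrt t$. Convexity gives $F(\eta_1)\geq-C\sqrt t/r\geq-Ct^{3/4}$, and (\ref{eq:mode}) completes the proof.
\end{proof}

Lemma~\ref{lem:lower} shows that the disturbance is not exponentially small near $x=st$. It remains to show that it reaches a fixed amplitude.

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}(ii)]
Let $L=T^{15/16}$ and $\mu=T^{-1/8}$. Suppose that $X_\delta(T)<sT-5sL$ for a small fixed $\delta$ and arbitrarily large $T$. Constants below do not depend on $\delta$ or $T$. In the rescaled variables, $X_\delta$ is defined by the condition $E\geq\delta$.

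Choose $t_0\geq0$ to maximize $b(t)e^{-\mu|t-(T-2L)|}$. By Lemma~\ref{lem:lower} and (\ref{eq:poly}), $t_0=T-2L+O(T^{7/8})$. Define $y$ by $e^{\eta_1y}=b(t_0)$, so that $|y|\leq CT^{3/4}$. For the rest of the proof, all norms and transforms are taken in the variable $z=x-st-y$. Then
\[
\|\xi(t_0)\|_{\eta_1}=1,\qquad\|\xi(t)\|_{\eta_1}\leq e^{\mu|t-t_0|}.
\]
For $|t-t_0|\leq L$ and $\eta_1/2\leq\eta\leq3\eta_1/2=\kappa$, we also have $\|\xi\|_\eta\leq e^{CT^{3/4}}$, and $E<\delta$ on $z\geq-sL$.

We claim that in this range
\be\label{eq:Qsmall}
Q_\eta\leq C\delta^{1/2}e^{2\mu|t-t_0|}.
\ee
On $z\geq0$, use $E\leq C\delta^{1/2}(e^{-\eta_1z}\|\xi\|_{\eta_1})^{1/2}$. The region $-sL+2R\leq z\leq0$ contributes $O(\delta^2)$, and the region to its left contributes $O(T^2e^{-cL})$. This proves (\ref{eq:Qsmall}).

In the moving frame, $\hat U_t=(\lambda-s\nu)\hat U+\hat N$. Let $\ell(\nu)=\Re(\lambda-s\nu)$. Fix a constant $m$, and let $|t-t_0|\leq m$. If $\ell\leq-4\mu$, we integrate from time $t_0-L$. If $\ell\geq4\mu$, we integrate backward from time $t_0+L$. The boundary terms are negligible, since $\mu L=T^{13/16}\gg T^{3/4}$. We obtain
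\be\label{eq:offchannel}
|\hat U(t,\nu)|\leq C\delta^{1/2}/|\ell(\nu)|\qquad\text{whenever }|\ell(\nu)|\geq4\mu .
\ee

We remove the restriction on $\ell$ by the subharmonicity argument behind Levinson's theorem, see \cite{ko88}. In our strip $2\theta\cosh\eta R<s\eta/2$, so $\ell\leq-c$ for large $|k|$. Since $\ell$ is real analytic and not constant, $\log|\ell|$ is locally integrable, and the set $\{|\ell|<4\mu\}$ has area at most $C\mu^\tau$ for some $\tau>0$. The function $V=\log_+(\delta^{-1/2}|\hat U|)$ is subharmonic and at most $CT^{3/4}$.

Let $V_j$ be the supremum of $V$ on $|\eta-\eta_1|\leq\eta_1/4+jr$. Here $r=\eta_1/(4j_0)$, and $j_0$ is an integer with $\tau j_0\geq8$. The mean value inequality on disks of radius $r$, together with (\ref{eq:offchannel}), gives
\[
V_j\leq C+C\mu^\tau V_{j+1},\qquad0\leq j<j_0 .
\]
Hence $V_0\leq C$, that is, $m_\eta(t)\leq C\delta^{1/2}$ for $|\eta-\eta_1|\leq\eta_1/4$.

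Now (\ref{eq:interp}) with $h=\delta^{1/4}$ gives $\|U\|_{\eta_1}\leq C\delta^{1/4}$ for $|t-t_0|\leq m$. In the moving frame, the coefficient of $\|\xi_+\|_{\eta_1}$ in (\ref{eq:high}) is $2\theta\cosh\eta_1R-s\eta_1\leq-c$. Integrating (\ref{eq:high}) over $[t_0-m,t_0]$ gives
\[
1=\|\xi(t_0)\|_{\eta_1}\leq4e^{-cm}+C\delta^{1/4},
\]
with $C$ independent of $m$ once $T$ is large. This is false for large $m$ and small $\delta$.
\end{proof}

\subsection{Pattern selection}
We return to the fixed frame and prove Theorem~\ref{thm:main}(iii). By (\ref{eq:smooth}), $\nu_\sigma=\eta+ik(\eta)$, where $\Lambda'(\eta)=\sigma$ and $\eta>\eta_*$. This point lies in $\Sigma$, where the zeros of $A$ are isolated. We exclude those $\sigma$ for which $A(\nu_\sigma)=0$.

Consider the inversion formula
\[
U(t,x)=\frac1{2\pi}\int e^{-\nu x}\hat U(t,\nu)\,dk,\qquad\nu=\eta+ik .
\]
In small neighborhoods of $\pm k(\eta)$, (\ref{eq:Aerr}) gives $\hat U=e^{\lambda t}(A+O(e^{-ct}))$. For all other $k$, (\ref{eq:mode}), (\ref{eq:poly}) and Lemma~\ref{lem:Gamma} give
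\[
|\hat U|\leq C\min\big(e^{(\Lambda(\eta)-c)t},\ e^{(\Lambda(\eta)+o(1))t}/|\nu|\big).
\]
The $L^2(dk)$ norm of the right side is $O(e^{(\Lambda(\eta)-c/3)t})$. By Plancherel's theorem, these error terms are exponentially smaller than $e^{-\mu_\sigma t}$ in $L^2_{loc}(dz)$ at $x=\sigma t+z$.

The remaining integral has the exponent $(\lambda(\nu)-\sigma\nu)t$, with nondegenerate saddles at $\nu_\sigma$ and $\bar\nu_\sigma$. Laplace's method gives the stated asymptotics, with
\[
A_\sigma=\frac{2A(\nu_\sigma)}{\sqrt{2\pi\lambda''(\nu_\sigma)}}\neq0 .
\]
The limits as $\sigma\downarrow\slin$ follow by continuity. This completes the proof of Theorem~\ref{thm:main}.

We comment briefly on the period. An observer moving at speed $\sigma$ completes one oscillation of the leading edge over each distance $2\pi\sigma/|\omega_\sigma|$. As $\sigma\downarrow\slin$, this distance tends to the period $2\pi\slin/|\omega_{lin}|$ predicted in \cite{hk17}. It equals the spacing of the clusters first formed if each oscillation produces one cluster, and we have not proved that it does.

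\section{Fronts for the constant kernel}\label{sec:const}
We now prove Theorem~\ref{thm:const}. Here $R=1$, $\theta=\frac12$ and
\[
\lambda(\nu)=\frac{\sinh\nu}\nu-\cosh\nu=-\frac{e^\nu}2\,\frac{\nu-1}\nu-\frac{e^{-\nu}}2\,\frac{\nu+1}\nu .
\]
The Cauchy--Schwarz inequality, with weights $e^{\pm\eta}/(2\cosh\eta)$, gives
\be\label{eq:cs}
|\lambda(\nu)|\leq\cosh\eta\,\Big(1+\frac{1-2\eta\tanh\eta}{|\nu|^2}\Big)^{1/2}.
\ee
We know that $\Lambda(\eta)\geq\cosh\eta$ for all $\eta$. By (\ref{eq:cs}), equality holds whenever $2\eta\tanh\eta\geq1$. The minimum of $\cosh\eta/\eta$ is attained where $\eta\tanh\eta=1$, which lies in this range. Hence $\slin=\sinh\eta_*$.

By (\ref{eq:cs}) we also have $\Re\lambda(\eta_*+ik)<\slin\eta_*$ for every $k$. So for $s\geq\slin$ and $\Re\mu\geq0$, no root of $\lambda(\nu)-s\nu=\mu$ lies on the line $\Re\nu=\eta_*$. No pinched double root can therefore have speed $s$. The speed $\slin$ is approached only as $k\to\infty$, which explains why a computation of finitely many modes gives a smaller value.

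For the nonlinear statement, suppose that $\int_{\sigma t}^\infty|\xi|$ decays exponentially for some $\sigma<\slin$. For $0<\eta<1$, H\"older's inequality gives
\[
\|\xi\|_\eta\leq C_\eta(1+t)e^{\eta\sigma t}+\Big(\int_{\sigma t}^\infty|\xi|\Big)^{1-\eta}\|\xi\|_1^\eta .
\]
Thus $\Gamma(\eta)\leq\sigma\eta$ for small $\eta$, and $\sexp<\slin$. Lemma~\ref{lem:Gamma} now gives
\[
2\Gamma(\eta/2)<\slin\eta\leq\cosh\eta\quad(\eta<2\eta_*),\qquad2\Gamma(\eta/2)\leq2\cosh(\eta/2)<\cosh\eta\quad(\eta\geq2\eta_*).
\]
The last inequality holds because $\cosh\eta_*>(1+\sqrt3)/2$. The ratio $2\Gamma(\eta/2)/\cosh\eta$ is continuous, and its upper limits as $\eta\to0$ and $\eta\to\infty$ are at most zero. So it is bounded by a constant less than one.

On the other hand, if $k$ is a positive odd multiple of $\pi$, then
\[
\Re\lambda(\eta+ik)=\cosh\eta-\frac{\eta\sinh\eta}{\eta^2+k^2}\geq\Big(1-\frac1{2k}\Big)\cosh\eta .
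\]
For large $k$, the whole half-line $\{\eta+ik:\eta>0\}$ therefore lies in $\Omega$. By Lemma~\ref{lem:A}, $A$ has only isolated zeros on it. At every other point of the half-line, (\ref{eq:A}) and (\ref{eq:mode}) give $\Gamma(\eta)\geq\Re\lambda(\eta+ik)\geq\frac12$. This contradicts $\Gamma(0+)=0$ and proves Theorem~\ref{thm:const}.

\end{document}
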